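\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}

\renewcommand{\d}{{\mathrm d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hyp}[5]{{}_{#1}F_{#2}\biggl(\begin{matrix} #3 \\ #4 \end{matrix}\biggm| #5\biggr)}

\begin{document}

\title[The squares of Legendre polynomials]{An elementary proof of the hyperelliptic
product formula for the squares of~Legendre~polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{33C45, 33C20, 14H45, 14K20}
\keywords{Legendre polynomial; generating function; hyperelliptic integral;
Richelot's transformation; Clausen's identity}

\begin{abstract}
Van Hoeij, van Straten and Zudilin showed, using computer algebra on differential
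equations of order four, that $\sum_{n=0}^\infty\binom{2n}nP_n(y)^2z^n$ is an algebraic
multiple of a product of two hyperelliptic integrals.
We give a short proof that involves no differential equations and can be checked by hand.
Both sides equal the same double integral: the series by Clausen's identity,
and the product by a few changes of variable.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The Legendre polynomials are defined by either of the formulas
\[
\sum_{n=0}^\infty P_n(y)z^n=\frac1{\sqrt{1-2yz+z^2}},
\qquad
P_n(y)=\hyp21{-n,\,n+1}{1}{\frac{1-y}2}.
\]
The generating function of their squares has long been known to be an elliptic integral.
Inserting a central binomial coefficient gives a much less tractable series,
\begin{equation}
F(y,z)=\sum_{n=0}^\infty\binom{2n}nP_n(y)^2z^n,
\label{F}
\end{equation}
whose radius of convergence is $R_y=\frac14\min|y\pm\sqrt{y^2-1}|^2$.
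It occurs in Z.-W.~Sun's conjectural series for $1/\pi$ \cite{Su}.
Zudilin \cite{Zu14} evaluated it along a curve in the $(y,z)$-plane, and
van Hoeij, van Straten and Zudilin \cite[Theorem~1]{HSZ} found the general formula.
To state it, put
\[
Q(v)=(1-v)(1-u^2v)(1+uv)^2+xv(1-uv)^2
\]
and
\begin{equation}
I_\pm(u,x)=\frac1\pi\int_0^1\frac{1-uv\pm v\sqrt{2u^2-2u}}{\sqrt{v(1-v)Q(v)}}\,\d v.
\label{I}
\end{equation}

\begin{theorem}[van Hoeij, van Straten, Zudilin]
\label{main}
Let $D=(1+4z)^2-16y^2z$ and $w=\sqrt D+4y\sqrt{-z}$. Then
\begin{equation}
F(y,z)=w\,I_+(4z,w^2)\,I_-(4z,w^2).
\label{product}
\end{equation}
\end{theorem}

The signs of $\sqrt{-z}$ and $\sqrt{2u^2-2u}$ may be chosen freely, and the other square
roots are principal. We first prove \eqref{product} for fixed $y\in\mathbb C$ and
small~$|z|$. Remark~\ref{range} then extends it to the whole range given in \cite{HSZ},
which includes all real $y,z$ with $|z|<R_y$.

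The link between the two sides is the double integral
\begin{equation}
\Phi(u,\eps)=\frac1{\sqrt{1-u}}\int_0^1\!\!\int_0^1
\frac{\d\mu(s)\,\d\mu(t)}{\sqrt{(1+\eps s)(1+\eps t)-u\eps(1+\eps)st}},
\qquad
\d\mu(t)=\frac{\d t}{\pi\sqrt{t(1-t)}}.
\label{Phi}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{right} below states that
\begin{equation}
w\,I_+(u,w^2)\,I_-(u,w^2)=\Phi(u,\eps),
\qquad\text{where}\quad 1+2\eps=\frac{w^2+(1+u)^2}{2(1-u)w},
\label{link}
\end{equation}
for $0<u<1$ and $w>0$. At $(u,w)=(0,1)$ we have $Q\equiv1$ and $\eps=0$, and the product
$I_+I_-$ is even in $\sqrt{2u^2-2u}$. Both sides of \eqref{link} are therefore holomorphic
near this point, so \eqref{link} holds in a complex neighbourhood of it.

Now take $u=4z$ and $w$ as in the theorem. Since $w(\sqrt D-4y\sqrt{-z})=(1+u)^2$, we get
$1+2\eps=\sqrt D/(1-u)$. As $D=(1-u)^2+4u(1-y^2)$, squaring gives
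\begin{equation}
u(1-y^2)=(1-u)^2\eps(1+\eps).
\label{eps}
\end{equation}
Under this relation $\Phi(u,\eps)=F(y,z)$, by Proposition~\ref{left}.
\end{proof}

In \cite{HSZ}, formula \eqref{product} is proved by computing a differential equation for
each side and comparing initial values. This is a task for computer algebra: the operators
for $F$ have order four, and their size confines them to an online supplement.
Our two propositions need only calculus, Cauchy's theorem and three textbook
hypergeometric formulas. Section~\ref{series} treats the series.
Section~\ref{RM} turns $I_+I_-$ into a $2\times2$ determinant of periods, and
Section~\ref{det} identifies the determinant with~$\Phi$.

The tools are not new. Section~\ref{series} starts from the double sum for $F$ that is used
in \cite{Zu14,HSZ}. The curves $Y^2=v(1-v)Q(v)$ were found in \cite{HSZ} to have real
multiplication by $\sqrt2$, and Bending \cite[Theorem~4.1]{Be99} showed that such a
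multiplication is a Richelot isogeny \cite{Ri37,BM88} followed by an isomorphism. This is
the origin of the two substitutions in Section~\ref{RM}. Determinants of hyperelliptic
periods are a classical subject \cite{SS12}. In genus~2 they are periods of Kummer surfaces,
and the calculation in Section~\ref{det} is a version, for real integrals, of the known
passage from a Kummer surface to a twisted Legendre pencil; see \cite{BMS,MT}.
These works motivate the steps below, but none of their results is assumed.

\begin{remark}[the range of validity]
\label{range}
Fix $y$, and put $u=4z$ and $x=w^2$ in $Q$. Let $U$ be the set of values of $\sqrt{-z}$ for
which $|z|<R_y$ and neither $D$ nor any $Q(v)$, $0\le v\le1$, lies in $(-\infty,0]$.
This set is open, and both sides of \eqref{product} are holomorphic on it. Hence
\eqref{product} holds on the connected component of $0$ in $U$. In particular it holds as
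long as $|z|$ is small enough to keep the real parts of $D$ and $Q(v)$ positive, which is
the complex range in \cite[Remark~1]{HSZ}.

Suppose next that $y,z$ are real and $|z|<R_y$, so that $-1<u<1$. With
$\rho=y+\sqrt{y^2-1}$ we have $D=(1-u\rho^2)(1-u\rho^{-2})$. This does not vanish for
$|z|<R_y$, so $D>0$. Moreover $\Re w>0$, because $4y\sqrt{-z}$ is purely imaginary if
$z\ge0$ and is less than $\sqrt D$ in absolute value if $z<0$. Thus $x\notin(-\infty,0]$.
The same is then true of $Q(v)$, which is a combination of $1$ and $x$ with non-negative
coefficients, not both zero. So the whole segment from $0$ to $\sqrt{-z}$ lies in $U$, and
\eqref{product} holds for all real $y,z$ with $|z|<R_y$.
\end{remark}

\section{The series as a double integral}
\label{series}

Write $(\alpha)_n=\alpha(\alpha+1)\dotsm(\alpha+n-1)$. We use Clausen's identity \cite{Cl28}
in the form it takes after Gauss's quadratic transformation
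\cite[16.12.2 and 15.8.18]{DLMF},
\begin{equation}
\hyp21{\alpha,\,\beta}{\frac{\alpha+\beta+1}2}{\xi}^2
=\hyp32{\alpha,\,\beta,\,\frac{\alpha+\beta}2}{\alpha+\beta,\,\frac{\alpha+\beta+1}2}{4\xi(1-\xi)}
\qquad(|\xi|<\tfrac15).
\label{clausen}
\end{equation}
We also need the following cases of Euler's transformation and Euler's integral
\cite[15.8.1 and 15.6.1]{DLMF}, where $j,k\ge0$ are integers and $|u|,|\eps|<1$:
\begin{align}
\hyp21{k+\frac12,\,2k+1}{k+1}{u}&=(1-u)^{-2k-1/2}\,\hyp21{\frac12,\,-k}{k+1}{u},
\label{euler1}\\
\int_0^1\frac{t^j\,\d\mu(t)}{(1+\eps t)^{j+1/2}}
&=\frac{(\frac12)_j}{j!}\,\hyp21{j+\frac12,\,j+\frac12}{j+1}{-\eps}.
\label{euler2}
\end{align}

\begin{prop}
\label{left}
If $u=4z$ and $\eps$ are sufficiently small and satisfy \eqref{eps}, then
$F(y,z)=\Phi(u,\eps)$.
\end{prop}

\begin{proof}
Identity \eqref{clausen} with $\alpha=-n$, $\beta=n+1$ gives the polynomial identity
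\[
P_n(y)^2=\sum_{k=0}^n\frac{(n+k)!}{(n-k)!}\,\frac{(\frac12)_k}{k!^3}\,(y^2-1)^k.
\]
Insert this in \eqref{F} and sum over $n$ first, using $(2n)!=4^n(\frac12)_n\,n!$:
\[
F(y,z)=\sum_{k=0}^\infty\frac{(\frac12)_k^3}{k!^3}\,\bigl(4u(y^2-1)\bigr)^k\,
\hyp21{k+\frac12,\,2k+1}{k+1}{u}.
\]
Put $X=-4\eps(1+\eps)=4u(y^2-1)/(1-u)^2$. By \eqref{euler1},
\begin{equation}
\sqrt{1-u}\,F(y,z)=\sum_{j=0}^\infty\frac{(\frac12)_j}{j!}\,(-u)^j
\sum_{k=j}^\infty\frac{(\frac12)_k^3\,X^k}{k!\,(k-j)!\,(k+j)!}.
\label{double}
\end{equation}
Both rearrangements are justified by absolute convergence, as the terms of the two double
series are bounded by $8^n|u|^{n-k}|u(y^2-1)|^k$ and $|u|^j|X|^k$ respectively.

The inner sum in \eqref{double} is again a square. By \eqref{clausen} with
$\alpha=\beta=j+\frac12$, $\xi=-\eps$, and by \eqref{euler2}, it equals
\[
\frac{(\frac12)_j^2}{j!^2}\Bigl(\frac X4\Bigr)^j
\hyp32{j+\frac12,\,j+\frac12,\,j+\frac12}{2j+1,\,j+1}{X}
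=\Bigl(\frac X4\Bigr)^j\biggl(\int_0^1\frac{t^j\,\d\mu(t)}{(1+\eps t)^{j+1/2}}\biggr)^2.
\]
Therefore
\[
\sqrt{1-u}\,F(y,z)=\sum_{j=0}^\infty\frac{(\frac12)_j}{j!}\int_0^1\!\!\int_0^1
\frac{\bigl(u\eps(1+\eps)st\bigr)^j\,\d\mu(s)\,\d\mu(t)}
{\bigl((1+\eps s)(1+\eps t)\bigr)^{j+1/2}}.
\]
The binomial series converges uniformly under the integral sign, and summing it
gives~\eqref{Phi}.
\end{proof}

\section{The product as a determinant}
\label{RM}

From now on $0<u<1$, $w>0$ and $x=w^2$. We write $a=1-u$ and $b=1+u$, so that $a+b=2$.
The substitution $v=1/(1+\tau)$ turns \eqref{I} into
\begin{equation}
\pi I_\pm=J_1\pm\sqrt{-2ua}\,J_0,
\qquad
J_k=\int_0^\infty\frac{(\tau+a)^k\,\d\tau}{\sqrt{\tau G(\tau)}}\quad(k=0,1),
\label{J}
\end{equation}
where
\[
G(\tau)=\tau(\tau+ab)(\tau+b)^2+x(\tau+1)(\tau+a)^2.
\]

\subsection{Factoring the quartic}
The signs of $G(-r)$ at $r=0,a,1,b,+\infty$ are $+,-,+,-,+$. Hence
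\[
G(\tau)=\prod_{j=1}^4(\tau+r_j),\qquad 0<r_1<a<r_2<1<r_3<b<r_4.
\]
Introduce
\begin{equation}
\lambda^2=\frac{\tau(\tau+ab)}{\tau+1}
\qquad\text{and}\qquad
q(S)=S(S-b^2)-x(S-a^2)=(S-S_1)(S-S_2).
\label{lambda}
\end{equation}
Since $\lambda^2+a^2=(\tau+a)^2/(\tau+1)$, and likewise with $b$ in place of $a$, we have
\begin{equation}
G(\tau)=(\tau+1)^2q(-\lambda^2)=\prod_{j=1}^2\bigl(\tau^2+(ab+S_j)\tau+S_j\bigr).
\label{factor}
\end{equation}
Each quadratic factor equals $u^2>0$ at $\tau=-1$, so its two roots lie on the same side
of~$-1$. With a suitable numbering of $S_1,S_2$, this means that
\begin{equation}
r_1r_2=S_1,\quad r_1+r_2=ab+S_1,\qquad r_3r_4=S_2,\quad r_3+r_4=ab+S_2.
\label{vieta}
\end{equation}
In particular $0<S_1<S_2$.

\subsection{Richelot's substitution}
We compare $J_0,J_1$ with the periods over a second cycle,
\[
K_k=\int_{r_2}^{r_3}\frac{(r-a)^k\,\d r}{\sqrt{rG(-r)}}\quad(k=0,1).
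\]

\begin{prop}
\label{richelot}
We have $J_0=K_1/\sqrt{ua}$ and $J_1=2\sqrt{ua}\,K_0$.
\end{prop}

\begin{proof}
Let $f$ be a real polynomial of degree at most~1. As $\tau$ increases from $0$ to $\infty$,
so does the positive $\lambda$ defined by \eqref{lambda}. Put
$W=\sqrt{a+i\lambda}\,\sqrt{b+i\lambda}$. Then
\[
W=\frac\lambda{\sqrt\tau}+i\sqrt\tau,
\]
because both sides have positive real part and have square $ab-\lambda^2+2i\lambda$.
It follows that $\Re\bigl(f(i\lambda)/W\bigr)=f(\tau)\Re(1/W)$. Differentiating $W^2$ gives
$(1+i\lambda)\,\d\lambda/W=-i\,\d W$, whose real part is $\d\sqrt\tau$. These two facts
combine to
\[
\Re\frac{f(i\lambda)\,\d\lambda}W=\frac{f(\tau)}{1+\tau}\,\frac{\d\tau}{2\sqrt\tau}.
\]
Divide by $\sqrt{q(-\lambda^2)}$ and integrate. Using \eqref{factor}, and the fact that
$\lambda\mapsto-\lambda$ conjugates $f(i\lambda)/W$, we obtain, with $\ell=i\lambda$,
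\[
\int_0^\infty\frac{f(\tau)\,\d\tau}{\sqrt{\tau G(\tau)}}
=\frac1i\int_{-i\infty}^{i\infty}
\frac{f(\ell)\,\d\ell}{\sqrt{\ell+a}\,\sqrt{\ell+b}\,\sqrt{q(\ell^2)}}.
\]
The integrand on the right is holomorphic in the half-plane $\Re\ell\ge0$ cut along
$[\sqrt{S_1},\sqrt{S_2}]$, and is $O(|\ell|^{-2})$ at infinity. On the upper edge of the cut
$\sqrt{q(\ell^2)}=-i\sqrt{-q(\ell^2)}$, and on the lower edge the sign is opposite.
Contracting the path to a clockwise loop around the cut gives
\begin{equation}
\int_0^\infty\frac{f(\tau)\,\d\tau}{\sqrt{\tau G(\tau)}}
=2\int_{\sqrt{S_1}}^{\sqrt{S_2}}\frac{f(\ell)\,\d\ell}{\sqrt{-(\ell+a)(\ell+b)\,q(\ell^2)}}.
\label{isogeny}
\end{equation}

The M\"obius substitution $\ell=a(b-r)/(r-a)$ brings us back to the original curve. Indeed,
\[
\ell+a=\frac{2ua}{r-a},\quad \ell+b=\frac{2ur}{r-a},\quad
\ell-a=\frac{2a(1-r)}{r-a},\quad \ell-b=\frac{2(ab-r)}{r-a},
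\]
so that
\[
q(\ell^2)=-\frac{4ua^2\,G(-r)}{(r-a)^4},\qquad \d\ell=-\frac{2ua\,\d r}{(r-a)^2}.
\]
As $\ell$ is positive and decreasing for $a<r<b$, it maps $[r_2,r_3]$ onto
$[\sqrt{S_1},\sqrt{S_2}]$. The right-hand side of \eqref{isogeny} thus equals
\[
\frac1{\sqrt{ua}}\int_{r_2}^{r_3}\frac{(r-a)f(\ell)\,\d r}{\sqrt{rG(-r)}}.
\]
Now take $f(\ell)=1$ and $f(\ell)=\ell+a$.
\end{proof}

By \eqref{J} and Proposition~\ref{richelot},
\begin{equation}
\pi^2I_+I_-=J_1^2+2uaJ_0^2=2\sqrt{ua}\,(J_1K_0+J_0K_1)=2\sqrt{ua}\,\Delta,
\label{todet}
\end{equation}
where $\Delta$ is the determinant of periods
\begin{equation}
\Delta=\int_0^\infty\!\!\int_{r_2}^{r_3}
\frac{(\tau+r)\,\d r\,\d\tau}{\sqrt{\tau r\,G(\tau)G(-r)}}.
\label{Delta}
\end{equation}

\section{Calculation of the determinant}
\label{det}

\subsection{An arbitrary quartic}
The next step uses no special property of $G$.

\begin{lemma}
\label{kummer}
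Let $G(\tau)=\prod_{j=1}^4(\tau+r_j)$ with $0<r_1<r_2<r_3<r_4$. Put
\[
c=\sqrt{r_1r_2r_3r_4},\quad
m_1=r_1r_2+r_3r_4,\quad m_2=r_1r_3+r_2r_4,\quad m_3=r_1r_4+r_2r_3,
\]
and define $\eps_j$ by $m_j=2c(1+2\eps_j)$. Then the integral \eqref{Delta} is
\begin{equation}
\Delta=\frac{\pi^2}{\sqrt c}\int_0^1\!\!\int_0^1
\frac{\d\mu(s)\,\d\mu(t)}{\sqrt{(1-t)(m_2-m_3)(1+\eps_1s)+t(m_1-m_3)(1+\eps_2s)}}.
\label{bilinear}
\end{equation}
\end{lemma}

\begin{proof}
All integrands are positive, so we may integrate in any order. Take $p=\tau r$ and
$e=r-\tau$ as new variables; the Jacobian is $\tau+r$. With $e_j=r_j-p/r_j$ we have
$(r_j+\tau)(r_j-r)=r_j(e_j-e)$. For fixed $p>0$ the function $e=r-p/r$ increases with~$r$.
Hence $e_1<e_2<e_3<e_4$ and
\[
\Delta=\frac1c\int_0^\infty\frac{\d p}{\sqrt p}\int_{e_2}^{e_3}
\frac{\d e}{\sqrt{(e-e_1)(e-e_2)(e_3-e)(e_4-e)}}.
\]
The usual substitution
\[
t=\frac{(e-e_2)(e_4-e_3)}{(e_4-e)(e_3-e_2)}
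\]
puts the inner elliptic integral in Legendre's form
\[
\pi\int_0^1\frac{\d\mu(t)}{\sqrt{(1-t)(e_2-e_1)(e_4-e_3)+t(e_3-e_1)(e_4-e_2)}}.
\]
Since $e_k-e_j=(r_k-r_j)(p+r_jr_k)/(r_jr_k)$, the two coefficients are given by
\begin{align*}
c^2(e_2-e_1)(e_4-e_3)&=(m_2-m_3)(p^2+m_1p+c^2),\\
c^2(e_3-e_1)(e_4-e_2)&=(m_1-m_3)(p^2+m_2p+c^2).
\end{align*}
Finally put $p=c\tan^2(\theta/2)$ with $0<\theta<\pi$. Then
\[
p^2+m_jp+c^2=(p+c)^2(1+\eps_j\sin^2\theta),
\qquad
\frac{\d p}{(p+c)\sqrt p}=\frac{\d\theta}{\sqrt c},
\]
and \eqref{bilinear} follows from
$\int_0^\pi g(\sin^2\theta)\,\d\theta=\pi\int_0^1g(s)\,\d\mu(s)$.
\end{proof}

\subsection{Back to our curve}
It remains to find $c,m_1,m_2,m_3$ for the quartic of Section~\ref{RM}.

\begin{prop}
\label{right}
Identity \eqref{link} holds for $0<u<1$ and $w>0$.
\end{prop}

\begin{proof}
By \eqref{lambda} and \eqref{vieta} we have $c=\sqrt{S_1S_2}=aw$ and $m_1=S_1+S_2=w^2+b^2$.
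So $\eps_1$ is the number $\eps$ in \eqref{link}. Using \eqref{vieta} again, together with
$(ab+S)^2-4S=(S-a^2)(S-b^2)$, we find
\begin{align*}
m_2+m_3&=(r_1+r_2)(r_3+r_4)=q(-ab)=2am_1,\\
m_2-m_3&=(r_2-r_1)(r_4-r_3)=\sqrt{q(a^2)\,q(b^2)}=4uc.
\end{align*}
Therefore
\[
m_2=am_1+2uc=2c(1+2a\eps),\qquad m_1-m_3=um_1+2uc=4uc(1+\eps).
\]
In particular $\eps_2=a\eps$, and the expression under the root in \eqref{bilinear} is $4uc$
times
\[
(1-t)(1+\eps s)+t(1+\eps)(1+a\eps s)=(1+\eps s)(1+\eps t)-u\eps(1+\eps)st.
\]
Comparison with \eqref{Phi} gives $\Delta=\pi^2\Phi(u,\eps)/(2w\sqrt{ua})$, and
\eqref{todet} becomes \eqref{link}.
\end{proof}

\section{Conclusion}

The proof shows why $F$ factors. The series is a multiple of a determinant of periods of a
genus~2 curve, taken over two cycles. Real multiplication, in the concrete form of
Proposition~\ref{richelot}, expresses the periods over the second cycle through those over
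the first. The determinant then becomes the binary quadratic form $J_1^2+2u(1-u)J_0^2$, up to
a scalar, and the linear factors of this form are $\pi I_+$ and $\pi I_-$.
Since Lemma~\ref{kummer} does not require real multiplication, it would be interesting to
combine it with the curves for other quadratic orders that are considered in~\cite{HSZ}.

\end{document}
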